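\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Minimax closed-form empirical Bernstein\\ confidence sequences in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give closed-form confidence sequences (CSs) for the average conditional mean of bounded scalars or symmetric $d\times d$ matrices, under arbitrary dependence. For scalars we obtain a CS that is narrower than that of Chugg and Ramdas on every data sequence and has the limiting width $\sigma$ that they asked for. For matrices we show that $\sigma$ is not the best possible limit. The optimal one is the weak standard deviation $\sigma_*$, which can be smaller by a factor of order $\sqrt d$, and the usual term $\log d$ can be reduced to $\log(d\sigma_*^2/\sigma^2)$. A matching lower bound determines the large-sample minimax radius up to an absolute constant for all parameter values, and with the exact constant as the normalized radius grows. We also give a version that does not involve the ambient dimension.
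\end{abstract}

\section{Introduction}

Let $(X_t)_{t\ge1}$ be a stream of real symmetric $d\times d$ matrices with eigenvalues in $[0,1]$, so that $d=1$ is the case of bounded scalars. We wish to track $\mu_t=t^{-1}\sum_{i\le t}\E[X_i\mid X_1,\dots,X_{i-1}]$ by operator-norm balls around the sample mean $\Xbar_t$. Data-dependent radii $(W_t)$ form a \emph{centered $(1-\alpha)$-CS} if, whatever the law of the stream,
\[
P\big(\|\Xbar_t-\mu_t\|\le W_t\text{ for all }t\ge1\big)\ge1-\alpha .
\]

Chugg and Ramdas \cite{CR} gave a closed-form CS for this problem, valid after a data-dependent time. For iid data with mean $\mu$, its radius multiplied by $\sqrt{t/\log t}$ tends to $\|2\E\psi_E(|X-\mu|)\|^{1/2}$, where $\psi_E(y)=-\log(1-y)-y$. They ask whether this limit can be lowered to the standard deviation. For matrices there are two candidates for the variance:
\[
\sigma^2=\|\E(X-\mu)^2\|,\qquad \sigma_*^2=\max_{\|u\|=1}\operatorname{Var}\ip{u}{Xu}.
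\]
We call these the strong and the weak variance. Given predictions $\Xhat_t$ and residuals $Y_t=X_t-\Xhat_t$, their empirical counterparts are
\[
V_t=\Big\|\sum_{i\le t}Y_i^2\Big\|,\qquad V_t^*=\max_{\|u\|=1}\sum_{i\le t}\ip{u}{Y_iu}^2 .
\]

\paragraph{Main results.}
For $0\le V^*\le V$ and $L,\gamma\ge0$, define
\begin{equation}\label{eq:F}
F(V,V^*,L,\gamma)=
\begin{cases}
\sqrt{2(V-V^*)L}+\sqrt{2V^*\gamma}, & \text{if }(V-V^*)\gamma\ge V^*L,\\[2pt]
\sqrt{2V(L+\gamma)}, &\text{otherwise.}
\end{cases}
\end{equation}
Theorem~\ref{thm:opt} gives an explicit CS with no tuning parameters for which, up to lower-order terms,
\begin{equation}\label{eq:informal}
tW_t\approx F\Big(V_t,\ V_t^*,\ \log\frac{dV_t^*}{V_t},\ \log\frac1\alpha+\log\log V_t\Big)
\end{equation}
once $V_t^*\gtrsim\sqrt{V_t}$. Matrix Bernstein bounds have the shape $\sqrt{2V_t(\log d+\gamma)}$, where $\gamma$ is the last argument in \eqref{eq:informal}. There are thus two savings. The cost of confidence and of time-uniformity is charged to the weak variance, and the dimension enters only through $dV_t^*/V_t$, which lies in $[1,d]$.

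Theorem~\ref{thm:lower} shows that $F$ is the minimax radius, including both cases of \eqref{eq:F} and the constant $2$. The remaining $\log\log$ term is forced by the law of the iterated logarithm.

Both upper bounds come from Theorem~\ref{thm:mix}, a mixture CS of the same form as that of \cite{CR} with one additional parameter $k\ge1$. For $d=1$ it answers their question. Proposition~\ref{prop:scalar} gives a scalar variant that is, in addition, always narrower than their interval. Table~\ref{tab} lists the limiting widths.

\begin{table}[h]
\centering\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c}
\emph{Closed-form CS} & \emph{Asymptotic radius for iid data}\\\hline
Chugg and Ramdas \cite[Theorems 3.3 and 5.2]{CR} & $\sqrt{2\|\E\psi_E(|X-\mu|)\|\log t/t}$\\
Theorem~\ref{thm:mix} with $k=1$; Proposition~\ref{prop:scalar} & $\sqrt{\sigma^2\log t/t}$\\
Theorem~\ref{thm:mix} with $k\to\infty$ & $\sqrt{\sigma_*^2\log t/t}$\\
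Theorem~\ref{thm:opt} (optimal) & $\sqrt{2\sigma_*^2\log\log t/t}$
\end{tabular}
\caption{Limiting widths. Always $\sigma^2/d\le\sigma_*^2\le\sigma^2\le2\|\E\psi_E(|X-\mu|)\|$.}\label{tab}
\end{table}

The method is to let each matrix act on symmetric $k$-tensors, by averaging its action over the $k$ factors. On a vector $u^{\otimes k}$ this preserves the quadratic form and divides the excess of the strong variance over the weak one by $k$. The dimension rises only to $\binom{d+k-1}{k}$. A damped betting rule extends the argument to non-integer $k$, which is needed for the exact constant.

\paragraph{Contributions.}
\begin{enumerate}
\item We give closed-form CSs, valid from $t=1$, that attain the limiting width requested in \cite{CR} for scalars and go below it for matrices.
\item We determine the minimax radius as a function of the dimension, the two variances and the level.
\item We give a dimension-free version that retains the weak variance.
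\end{enumerate}

\paragraph{Outline.}
Section~\ref{sec:nsm} constructs the supermartingale and Section~\ref{sec:mix} mixes it. Section~\ref{sec:lil} removes the tuning parameters, Section~\ref{sec:lower} states the lower bound, and Section~\ref{sec:free} removes the ambient dimension. Related work and the longer proofs are in the appendices.

\subsection{State-of-the-art closed-form CSs}

Fix $\rho>0$; in the notation of \cite{CR} this is $\kappa^{-2}$, and they recommend $\rho=16$. Let $Z=P(|g|\le\sqrt\rho)$ for a standard normal $g$, let $\Psi_t=2\|\sum_{i\le t}\psi_E(|Y_i|)\|$, and put $U=\rho+\Psi_t$. The radius of Chugg and Ramdas is
\begin{equation}\label{eq:CR}
W_t^{\rm CR}=\frac1t\sqrt{2U\log\frac{dZ\sqrt{U/\rho}}{\alpha(1-e^{-U/8})}} .
\end{equation}
For $d=1$ it applies from the first time $t_0$ at which $Z\sqrt{U/\rho}\le\alpha(e^{U/8}-1/2)$.

Other scalar closed forms are given in \cite{HRMS,WSR,Mh}. Under a constant conditional mean, Ramdas and Martinez-Taboada \cite{RM} attain the exact scalar iterated logarithm constant in closed form. For matrices, Wang and Ramdas \cite{WR} prove empirical Bernstein bounds that match the leading term of the matrix Bernstein inequality, and Martinez-Taboada and Ramdas \cite{MR1,MR2} replace $d$ by an intrinsic dimension. To our knowledge, these matrix bounds all multiply $\log(1/\alpha)$ by a strong variance.

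\subsection{Notation and conventions}

We write $\E_{t-1}$ for expectation given $X_1,\dots,X_{t-1}$. The predictions $\Xhat_t$ are predictable symmetric matrices with eigenvalues in $[0,1]$, so $\|Y_t\|\le1$. Set
\[
S_t=t(\Xbar_t-\mu_t)=\sum_{i\le t}(Y_i-\E_{i-1}Y_i),\qquad T_t=\sum_{i\le t}\tr Y_i^2 .
\]
By polarization, $\sum_{i\le t}\ip{u'}{Y_iu}^2\le V_t^*$ for all unit vectors $u,u'$. Summing over $u'$ in an orthonormal basis gives $V_t^*\le V_t\le dV_t^*$. We use Ville's inequality, that a nonnegative supermartingale started at $1$ ever reaches $1/\alpha$ with probability at most $\alpha$, and the Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$.

\section{A supermartingale on symmetric tensors}\label{sec:nsm}

For an integer $n\ge1$, let $\mathcal H_n\subset(\R^d)^{\otimes n}$ be the space of symmetric tensors. It has dimension $\binom{d+n-1}{n}$. For symmetric $Y$, the operator
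\[
Y^{(n)}=\frac1n\sum_{j=1}^n I^{\otimes(j-1)}\otimes Y\otimes I^{\otimes(n-j)}
\]
commutes with permutations of the factors, and we restrict it to $\mathcal H_n$. The map $Y\mapsto Y^{(n)}$ is linear and $\|Y^{(n)}\|\le\|Y\|$. If $u$ is a unit vector and $y=\ip{u}{Yu}$, expanding the sums gives
\begin{equation}\label{eq:lift}
\ip{u^{\otimes n}}{Y^{(n)}u^{\otimes n}}=y,\qquad
\|Y^{(n)}u^{\otimes n}\|^2=y^2+\frac{\|Yu\|^2-y^2}{n}.
\end{equation}

The next inequality will let us interpolate between integers. Throughout the paper we parametrize $\lambda\in(-1,1)$ by $x=\lambda/(1-|\lambda|)\in\R$, so that $\lambda=x/(1+|x|)$.

\begin{lemma}\label{lem:scalar}
Let $\theta\in(0,1]$, $a\in[-1,1]$ and $c=\theta\lambda/(1+(1-\theta)\lambda a)$. Then $|c|<1$ and
\begin{equation}\label{eq:c}
\frac{c^2}{(1-|c|)(1+ca)}\le\theta^2x^2 .
\end{equation}
If $\zeta\in[-1,1]$ is a random variable with mean $y$ and variance $s^2$, then
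\begin{equation}\label{eq:scalar}
\frac1\theta\,\E\log\frac{1+c\zeta}{1+ca}+\log(1+\lambda a)\ \ge\ \lambda y-\frac{x^2}{2}(y^2+\theta s^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $m=1+(1-\theta)\lambda a$. Then $m-\theta|\lambda|\ge1-|\lambda|>0$, so $|c|<1$. The left side of \eqref{eq:c} equals $\theta^2\lambda^2/[(m-\theta|\lambda|)(1+\lambda a)]$, which is at most $\theta^2x^2$.

The function $f(z)=\log(1+\lambda z)$ satisfies $-x^2\le f''\le0$ on $[-1,1]$. By Taylor's theorem and then concavity,
\begin{align*}
\E\log\frac{1+c\zeta}{1+ca}&=\E f\big((1-\theta)a+\theta\zeta\big)-f(a)\\
&\ge f\big((1-\theta)a+\theta y\big)-f(a)-\frac{x^2\theta^2s^2}{2}
\ \ge\ \theta\big(f(y)-f(a)\big)-\frac{x^2\theta^2s^2}2 .
\end{align*}
Finally, $f(y)\ge\lambda y-x^2y^2/2$.
\end{proof}

We need only three properties of the trace exponential, and we isolate them for reuse in Section~\ref{sec:free}. Call a positive function $\calZ$ of a symmetric matrix a \emph{$(K,r)$-potential}, where $0<r\le\infty$, if there is a Borel map $H\mapsto\Pi(H)\succeq0$ with $\tr\Pi(H)\le1$ such that, for all symmetric $H,H',G$ with $\|G\|<1$,
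\begin{align}
\calZ(H')&\ge\calZ(H)\big\{1+\tr[\Pi(H)(H'-H)]\big\},\label{eq:P1}\\
\calZ(H+\log(I+G))&\le\calZ(H)\big\{1+\tr[\Pi(H)G]+r^{-1}\tr[G-\log(I+G)]\big\},\label{eq:P2}\\
e^{\lambda_{\max}(H)}&\le K\calZ(H)/\calZ(0).\label{eq:P3}
\end{align}
In dimension $K$, the function $\tr e^H$ with $\Pi(H)=e^H/\tr e^H$ is a $(K,\infty)$-potential. Here \eqref{eq:P1} is convexity, \eqref{eq:P2} is Golden--Thompson, and \eqref{eq:P3} is immediate.

\begin{lemma}\label{lem:nsm}
Let $n\ge1$ be an integer, let $k\ge n$ be real, and let $\calZ$ be a $(K,r)$-potential on $\mathcal H_n$, with $r=\infty$ unless $n=1$. There are nonnegative supermartingales $N_t(\lambda)$, jointly measurable in $\lambda\in(-1,1)$ and started at $1$, such that for all $t$ and all unit vectors $u$,
\[
\log N_t(\lambda)\ge\lambda\ip{u}{S_tu}-\frac{x^2}2\Big(V_t^*+\frac{V_t-V_t^*+T_t/r}{k}\Big)-\frac kn\log K .
\]
\end{lemma}

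\begin{proof}
Put $\theta=n/k$ and $H_0=0$, and define recursively
\begin{align*}
H_t'&=H_{t-1}-\theta\lambda\,\E_{t-1}Y_t^{(n)}, & a_t&=\tr\big[\Pi(H'_t)Y_t^{(n)}\big]\in[-1,1],\\
c_t&=\frac{\theta\lambda}{1+(1-\theta)\lambda a_t}, & H_t&=H_t'+\log\big(I+c_tY_t^{(n)}\big).
\end{align*}
Since $H_t'$ is predictable, $\bar a_t:=\E_{t-1}a_t=\tr[\Pi(H_t')\E_{t-1}Y_t^{(n)}]$. Set
\[
N_t(\lambda)=\prod_{i\le t}\frac{1+\lambda a_i}{(1+\theta\lambda\bar a_i)^{1/\theta}} .
\]
By Bernoulli's inequality, each factor has conditional mean at most $1$.

By \eqref{eq:P1}, $\calZ(H_t')\le\calZ(H_{t-1})/(1+\theta\lambda\bar a_t)$. By \eqref{eq:P2}, the bound $z-\log(1+z)\le z^2/(2(1-|z|))$ and \eqref{eq:c},
\[
\calZ(H_t)\le\calZ(H'_t)\,(1+c_ta_t)\exp\Big(\frac{\theta^2x^2\tr Y_t^2}{2r}\Big).
\]
Iterating and applying \eqref{eq:P3}, we get
\begin{equation}\label{eq:regret}
\ip{u^{\otimes n}}{H_tu^{\otimes n}}\le\log K+\sum_{i\le t}\log\frac{1+c_ia_i}{1+\theta\lambda\bar a_i}+\frac{\theta^2x^2T_t}{2r}.
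\end{equation}

Now hold the data fixed, and let $\zeta_i$ be distributed according to the spectral measure of $Y_i^{(n)}$ at $u^{\otimes n}$. By \eqref{eq:lift}, it has mean $y_i=\ip{u}{Y_iu}$ and variance $s_i^2=(\|Y_iu\|^2-y_i^2)/n$. The left side of \eqref{eq:regret} equals
\[
\sum_{i\le t}\big\{\E_{\zeta_i}\log(1+c_i\zeta_i)-\theta\lambda\ip{u}{\E_{i-1}[Y_i]u}\big\}.
\]
Divide \eqref{eq:regret} by $\theta$, add $\sum_i\log(1+\lambda a_i)$ to both sides, and apply \eqref{eq:scalar}. This gives
\[
\log N_t(\lambda)\ge\lambda\ip{u}{S_tu}-\frac{x^2}2\Big(\sum_{i\le t}(y_i^2+\theta s_i^2)+\frac{\theta T_t}{r}\Big)-\frac{\log K}\theta .
\]
Finally, $y_i^2+\theta s_i^2=(1-1/k)y_i^2+\|Y_iu\|^2/k$, and these terms sum to at most $(1-1/k)V_t^*+V_t/k$.
\end{proof}

The process $N_t$ depends on the unknown conditional means and is built on a large space. It is used only in proofs and never has to be computed.

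\section{A closed-form CS via the method of mixtures}\label{sec:mix}

For real $k\ge1$ and $n=\lfloor k\rfloor$, define
\begin{equation}\label{eq:Lambda}
\Lambda(k)=\frac kn\log\binom{d+n-1}{n}\ \le\ \min\Big\{k\log d,\ \ k+k\log\Big(1+\frac{2d}k\Big)\Big\}.
\end{equation}
The second bound follows from $\binom mn\le(em/n)^n$ and $n\ge k/2$.

\begin{theorem}\label{thm:mix}
Fix $\alpha\in(0,1)$, $\rho>0$ and a real $k\ge1$. Let
\[
U_t=\rho+V_t^*+\frac{V_t-V_t^*}{k},\qquad \ell_t=\Lambda(k)+\log\frac1\alpha+\frac12\log\frac{U_t}\rho .
\]
With probability at least $1-\alpha$, for all $t\ge1$,
\begin{equation}\label{eq:mix}
\|\Xbar_t-\mu_t\|\le W_t^{\rm mix}:=\frac{\sqrt{2U_t\ell_t}+2\ell_t+3/2}{t}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:nsm} with $n=\lfloor k\rfloor$ and the trace exponential, and average $N_t(\lambda(x))$ over $x\sim\mathcal N(0,1/\rho)$. By Ville's inequality, the average stays below $1/\alpha$ with probability at least $1-\alpha$. Work on that event, fix $t$, and drop the subscript.

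Choose $u$ with $|\ip{u}{Su}|=\|S\|$. Absorbing $e^{-x^2(U-\rho)/2}$ into the Gaussian density, and using the symmetry $x\mapsto-x$, we obtain
\[
\log\E_{x\sim\mathcal N(0,1/U)}e^{\lambda(x)\|S\|}\le\ell .
\]
Let $m=\sqrt{2\ell/U}$ and let $q$ be the density of $\mathcal N(m,1/U)$. Changing measure to $q$ and applying Jensen's inequality yields
\[
\|S\|\,\E_q\lambda(x)\le\ell+Um^2/2=2\ell .
\]
The measure $\nu(dx)=m^{-1}x\,(q(x)-q(-x))\,dx$ on $(0,\infty)$ is a probability measure with second moment $\E_q[x^3]/m=m^2+3/U$. By Jensen's inequality again,
\[
\E_q\lambda(x)=m\int\frac{\nu(dx)}{1+x}\ge\frac{m}{1+\sqrt{m^2+3/U}} .
\]
Hence $\|S\|\le\sqrt{2U\ell}+\sqrt{2\ell(2\ell+3)}\le\sqrt{2U\ell}+2\ell+3/2$.
\end{proof}

\begin{remark}\label{rem:gram}
Computing $V_t^*$ means maximizing a quartic form on the sphere, which is hard for large $d$. Any upper bound in $[V_t^*,V_t]$ may replace it in Theorems~\ref{thm:mix}, \ref{thm:opt} and~\ref{thm:free}. One such bound is the smaller of $V_t$ and the top eigenvalue of the Gram matrix $(\tr Y_iY_j)_{i,j\le t}$, because $uu^\top$ has Frobenius norm $1$.
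\end{remark}

\subsection{Asymptotic width}\label{sec:width}

Suppose the data are iid with $\sigma>0$, and take $\Xhat_t=(I/2+\sum_{i<t}X_i)/t$. Almost surely $\Xhat_t\to\mu$, so by the strong law the averages of $Y_i^2$ and $Y_i\otimes Y_i$ converge to $\E(X-\mu)^2$ and $\E(X-\mu)^{\otimes2}$. Therefore $V_t/t\to\sigma^2$ and $V_t^*/t\to\sigma_*^2$, and
\[
\sqrt{\frac t{\log t}}\;W_t^{\rm mix}\ \longrightarrow\ \sqrt{\sigma_*^2+\frac{\sigma^2-\sigma_*^2}{k}}\qquad\text{a.s.}
\]
For $k=1$ the limit is $\sigma$, which answers the question in \cite{CR}. If we replace $\alpha$ by $\alpha/(k(k+1))$, then \eqref{eq:mix} holds for all integers $k$ at once. Choosing $k=\lceil\sqrt{\log(t+1)}\rceil$ at time $t$ makes $\Lambda(k)=o(\log t)$, and the limit becomes $\sigma_*$.

As an example, let $X=zz^\top$ with $z$ uniform on the unit sphere and $d\ge2$. Then $\sigma^2=(d-1)/d^2$ and $\sigma_*^2=2\sigma^2/(d+2)$. The limit $\sigma_*$ is smaller than $\sigma$ by the factor $\sqrt{(d+2)/2}$, and $d\sigma_*^2/\sigma^2<2$ for every $d$. Take $d=100$, $t=10^7$, $\alpha=0.05$ and $\rho=16$, and set $\Psi_t/t$, $V_t/t$ and $V_t^*/t$ to their limits. Then $tW_t$ is about $4300$ for \eqref{eq:CR}, about $1600$ for $k=1$, and about $1000$ for $k=20$.

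\subsection{A scalar CS that is always narrower}

When the variance is small, the additive terms in \eqref{eq:mix} can outweigh the gain at moderate $t$. For scalars we can avoid them by keeping the prior of \cite{CR}.

\begin{proposition}\label{prop:scalar}
Let $d=1$, $\rho\ge4$ and $\Xhat_t\in(0,1)$. For $\xi\in(0,1]$ put
\[
U=\rho+(1-\xi)V_t+\xi\Psi_t,\qquad \ell=\log\frac{Z\sqrt{U/\rho}}{\alpha(1-\frac12e^{-\xi^2U/8})}.
\]
With probability at least $1-\alpha$, we have $|\Xbar_t-\mu_t|\le\sqrt{2U\ell}/t$ for every $t$ and every $\xi$ such that $\xi^2U\ge\max\{1,8\ell\}$.
\end{proposition}

The proof is in Appendix~\ref{pf:scalar}. Two values of $\xi$ are useful.
\begin{itemize}
\item The value $\xi=1$ is allowed exactly when $t\ge t_0$, because $(e^{U/8}-1/2)/\sqrt U$ increases for $U\ge4$. The resulting radius is strictly smaller than $W_t^{\rm CR}$.
\item The value given by $\xi^2=8\log(2\sqrt{1+\Psi_t/\rho}/\alpha)/(\rho+V_t)$ is allowed whenever it is at most $1$. In the setting of Section~\ref{sec:width} we have $\Psi_t\le2t\log(2t)$, so this choice gives $U/t\to\sigma^2$ and $\ell\sim\frac12\log t$.
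\end{itemize}
The smaller of the two radii therefore improves on \eqref{eq:CR} for every data sequence and every $t\ge t_0$, and it has limiting width $\sigma$.

\section{Iterated logarithm rates}\label{sec:lil}

We now choose $k$ and $\rho$ from the data by a union bound, in the manner of stitching \cite{HRMS}. Let $h=\lceil\log(2d)\rceil$. At time $t$ define
\begin{equation}\label{eq:tune}
\begin{gathered}
v=1+V_t,\qquad \gamma=\log\frac1\alpha+\log\log(V_t+e^e),\qquad D=\frac{d\,(V_t^*+\sqrt v)}{v}\in[1,2d],\\
L=\log D+2\log(1+\log D)+5,\qquad w=V_t^*+\sqrt{vL},\\
k=\frac1h\bigg\lceil h\max\bigg\{1,\ \frac v{wL},\ \sqrt{\frac{(V_t-V_t^*)\gamma}{wL}}\bigg\}\bigg\rceil,\\
Q=w+\frac{V_t-V_t^*}k,\qquad b=kL+\gamma,\qquad B=b+8\log b .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:opt}
The radii $W_t^{\rm opt}=(\sqrt{2QB}+2B)/t$ form a centered $(1-\alpha)$-CS. For every $\eps>0$ there is a constant $C_\eps$, depending only on $\eps$, such that for all $d$, $\alpha$, $t$ and all data,
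\begin{equation}\label{eq:opt}
tW_t^{\rm opt}\le(1+\eps)\,F(V_t,V_t^*,\log D,\gamma)+C_\eps\big(\sqrt v+\log D+\gamma\big).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{pf:opt}. In the iid setting of Section~\ref{sec:width}, $D$ is bounded and $\gamma\sim\log\log t$. Since also $QB\ge V_t^*\gamma$, we get
\[
W_t^{\rm opt}\sim\sqrt{\frac{2\sigma_*^2\log\log t}{t}}\qquad\text{a.s.}
\]
No centered CS has a smaller limiting constant. This follows from the Hartman--Wintner law applied to $\ip{u}{S_tu}$, where $u$ attains $\sigma_*$.

\section{The minimax radius}\label{sec:lower}

The iterated logarithm does not see the dependence on $d$ or $\alpha$. To test that dependence, take $\Xhat_t=I/2$, fix $\eta\in[1/d,1]$, and define
\[
\mathcal R(V)=\inf_{(W_t)}\ \sup\big\{tW_t:\ t\ge1,\ \text{data with }V_t\le V\text{ and }V_t^*\le\eta V\big\}.
\]
The infimum is over all centered $(1-\alpha)$-CSs. They need not have a closed form, and they may be tuned to $V$ and $\eta$.

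\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$, and for each $\eps\in(0,1)$ a constant $C_\eps$, with the following property. Let $d\ge1$, $\eta\in[1/d,1]$ and $\alpha\in(0,1/2]$, and put $F_0=F(1,\eta,\log(d\eta),\log(1/\alpha))$. Then, for all $V\ge V_0(d,\eta,\alpha,\eps)$,
\[
\max\big\{c,\ (1-\eps)F_0-C_\eps\big\}\ \le\ \frac{\mathcal R(V)}{\sqrt V}\ \le\ (1+\eps)F_0+C_\eps .
\]
\end{theorem}

The proof is in Appendix~\ref{pf:lower}. For large $V$ it follows that
\[
\mathcal R(V)\asymp\sqrt{V\log(ed\eta)}+\sqrt{\eta V\log(1/\alpha)}
\]
with absolute constants, over the whole range of $d$, $\eta$ and $\alpha$. Moreover $\mathcal R(V)=(1+o(1))F_0\sqrt V$ as $F_0\to\infty$.

The lower bound uses streams with constant conditional mean, and it relies on their dependence: each new batch of noise is placed inside the spectral subspaces of the previous batch. Giving up centering can save at most a factor of two. Indeed, any CS for $\mu_t$ must contain $\Xbar_t$, since the stream might be deterministic, so its diameter is a valid centered radius.

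\section{Extension to a dimension-free bound}\label{sec:free}

A different potential in Lemma~\ref{lem:nsm} replaces $d$ by the observed trace $T_t$.

\begin{theorem}\label{thm:free}
Fix $\alpha\in(0,1)$, $\rho>0$, $r>0$ and a real $k\ge1$. The conclusion of Theorem~\ref{thm:mix} also holds with
\[
U_t=\rho+V_t^*+\frac{V_t-V_t^*+T_t/r}{k},\qquad \ell_t=k\log(1+r)+\log\frac1\alpha+\frac12\log\frac{U_t}\rho .
\]
\end{theorem}

The proof is in Appendix~\ref{pf:free}. The term $T_t/r$ is at most $\eps V_t$ once $r\ge T_t/(\eps V_t)$, so the empirical intrinsic dimension $T_t/V_t$ takes the place of $d$. A union bound over integers $k$ and $r$ allows both to be chosen from the data. With $r$ fixed and $k$ as in Section~\ref{sec:width}, the limiting width is again $\sigma_*$.

\section{Summary}

The limiting width $\sigma$ sought in \cite{CR} is attainable in closed form. For matrices the optimal radius is smaller: it is governed by the function $F$, with effective dimension $dV_t^*/V_t$.

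Three limitations remain. We have not identified the exact minimax constant when $F_0$ stays bounded. Theorem~\ref{thm:free} does not include the factor $V_t^*/V_t$ inside the logarithm. Finally, the lower-order terms in \eqref{eq:tune} were chosen for simplicity, so in practice we would use Theorem~\ref{thm:mix} with a few values of $k$.

{\small
\begin{thebibliography}{99}\setlength{\itemsep}{0pt}
\bibitem{AGZ} G. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.
\bibitem{BBvH} A. Bandeira, M. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.}, 2023.
\bibitem{Bou} O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math.}, 2002.
\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.}, 2024.
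\bibitem{CG} O. Catoni and I. Giulini. Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. Preprint, 2017.
\bibitem{CR} B. Chugg and A. Ramdas. Closed-form empirical Bernstein confidence sequences for scalars and matrices. arXiv:2512.21300, 2025.
\bibitem{Har} A. Harrow. The church of the symmetric subspace. Preprint, 2013.
\bibitem{Has} M. Hastings. Classical and quantum algorithms for tensor principal component analysis. \emph{Quantum}, 2020.
\bibitem{HRMS} S. Howard, A. Ramdas, J. McAuliffe and J. Sekhon. Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Ann. Statist.}, 2021.
\bibitem{HKZ} D. Hsu, S. Kakade and T. Zhang. Tail inequalities for sums of random matrices that depend on the intrinsic dimension. \emph{Electron. Commun. Probab.}, 2012.
\bibitem{LHL} C.-M. Lin, Y.-M. Hsu and Y.-H. Li. Maximum-likelihood quantum state tomography by Soft-Bayes. Preprint, 2020.
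\bibitem{MR1} D. Martinez-Taboada and A. Ramdas. Intrinsic dimension concentration inequalities for self-adjoint operators. arXiv:2602.13465, 2026.
\bibitem{MR2} D. Martinez-Taboada and A. Ramdas. Intrinsic-dimension empirical Bernstein inequalities for bounded self-adjoint operators. arXiv:2605.15278, 2026.
\bibitem{Mh} Z. Mhammedi. Risk-monotonicity in statistical learning. \emph{NeurIPS}, 2021.
\bibitem{Min} S. Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. \emph{Statist. Probab. Lett.}, 2017.
\bibitem{OLL} L. Orseau, T. Lattimore and S. Legg. Soft-Bayes: Prod for mixtures of experts with log-loss. \emph{ALT}, 2017.
\bibitem{RS} A. Rakhlin and K. Sridharan. On equivalence of martingale tail bounds and deterministic regret inequalities. \emph{COLT}, 2017.
\bibitem{RM} A. Ramdas and D. Martinez-Taboada. Gaussian-efficient nonasymptotic confidence sets for unbounded means. arXiv:2610.42058, 2026.
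\bibitem{Rob} H. Robbins. Statistical methods related to the law of the iterated logarithm. \emph{Ann. Math. Statist.}, 1970.
\bibitem{Tr} J. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.}, 2011.
\bibitem{WR} H. Wang and A. Ramdas. Sharp matrix empirical Bernstein inequalities. \emph{NeurIPS}, 2025.
\bibitem{WSR} I. Waudby-Smith and A. Ramdas. Estimating means of bounded random variables by betting. \emph{J. R. Stat. Soc. B}, 2024.
\end{thebibliography}}

\appendix

\section{Related Work}

The method of mixtures is due to Robbins \cite{Rob}. For scalars, the gamma-exponential mixture of \cite{HRMS} already has limiting width $\sigma$, but it requires root finding. Mhammedi \cite{Mh} derives an explicit empirical Freedman inequality from an online learning potential. The main new content of this paper is therefore the case $d>1$.

Trace exponential supermartingales are standard in matrix concentration; see \cite{Tr}. For \emph{independent} summands, the weak variance governs deviations of the norm above its mean, by Talagrand's inequality in Bousquet's form \cite{Bou}. The quantity $w$ in \eqref{eq:tune} plays the role of the variance term there. Also under independence, the factor $\log d$ can often be removed by free probability \cite{BBvH,BvH}. Catoni and Giulini \cite{CG} obtain a weak variance term by PAC-Bayesian arguments, with a complexity term that is polynomial in the effective dimension.

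Symmetric tensor powers are a familiar tool in quantum information and polynomial optimization \cite{Har,Has}. The recursion for $H_t$ in Lemma~\ref{lem:nsm} adapts the Soft-Bayes update of \cite{OLL}, whose matrix form is in \cite{LHL}. The passage from regret bounds to tail bounds is developed in \cite{RS}. The use of $e^s-1-s$ to obtain an intrinsic dimension comes from \cite{HKZ,Min}.

\section{Omitted Proofs}

We use two other expressions for $F$. With $A=V-V^*$,
\begin{equation}\label{eq:dual}
F(V,V^*,L,\gamma)=\inf_{k\ge1}\sqrt{2(V^*+A/k)(kL+\gamma)}
=\max_{0\le a\le L}\Big\{\sqrt{2Aa}+\sqrt{2V^*(L-a+\gamma)}\Big\}.
\end{equation}
Indeed, by Cauchy--Schwarz the expression in braces is at most $\sqrt{2(V^*+A/k)(ka+L-a+\gamma)}$, and $ka+L-a\le kL$. If $A\gamma\ge V^*L$, both expressions equal \eqref{eq:F} at $a=L$ and $k=\sqrt{A\gamma/(V^*L)}$, with $k\to\infty$ when $V^*L=0$. Otherwise they equal \eqref{eq:F} at $a=A(L+\gamma)/V$ and $k=1$.

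\subsection{Proof of Proposition~\ref{prop:scalar}}\label{pf:scalar}

For $|\lambda|\le\xi$ and $|y|<1$,
\[
\lambda y-\log(1+\lambda y)\le\sum_{j\ge2}\frac{|\lambda y|^j}j\le\frac{\lambda^2}2\big\{(1-\xi)y^2+2\xi\psi_E(|y|)\big\}.
\]
So the supermartingale $\prod_{i\le t}(1+\lambda Y_i)e^{-\lambda\E_{i-1}Y_i}$ is at least $e^{\lambda S_t-\lambda^2(U-\rho)/2}$ when $|\lambda|\le\xi$. Average it over $\mathcal N(0,1/\rho)$ conditioned on $[-1,1]$. The average does not depend on $\xi$. By Ville's inequality, with probability at least $1-\alpha$ we have $f(S_t)<1/\alpha$ for all $t$ and $\xi$, where
\[
f(s)=\frac{\sqrt\rho}{Z\sqrt{2\pi}}\int_{-\xi}^{\xi}e^{\lambda s-\lambda^2U/2}\,d\lambda
=\frac{\sqrt{\rho/U}}{Z}\,e^{s^2/(2U)}\,P\big(|g+s/\sqrt U|\le\xi\sqrt U\big).
\]
This function is even and increasing in $|s|$, and $f(0)\le1$.

Let $a=\xi\sqrt U/2\ge1/2$. For $0\le s\le\xi U/2$, the last probability is at least
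\[
1-P(g>a)-P(g>3a)\ge1-\tfrac12e^{-a^2/2},
\]
because $e^{a^2/2}\{P(g>a)+P(g>3a)\}$ decreases in $a$ and is below $0.43$ at $a=1/2$. Thus $f(s)\ge\alpha^{-1}e^{s^2/(2U)-\ell}$ on this range. Taking $s=0$ shows that $\ell>0$. The value $s=\sqrt{2U\ell}$ lies in the range because $8\ell\le\xi^2U$, and it has $f(s)\ge1/\alpha$. Hence $|S_t|\le\sqrt{2U\ell}$. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}\label{pf:opt}

\paragraph{Coverage.}
For integers $j\ge h$ and $i\ge0$, apply Theorem~\ref{thm:mix} with $k=j/h$, $\rho=e^i$ and level
\[
\alpha_{ij}=\alpha\cdot\frac{h}{j(j+1)}\cdot\frac1{3(i+2)\log^2(i+2)} .
\]
These levels sum to at most $\alpha$. At time $t$, use the $k$ from \eqref{eq:tune} and $i=\lfloor\log(1+Q/b)\rfloor$. Note that $L\ge5$, $\gamma\ge1$ and $b\ge6$.

Since $k\ge v/(wL)$ and $w\le\sqrt L\,(V_t^*+\sqrt v)$, we have $d/k\le DL^{3/2}$. Also $L\le5(1+\log D)$ and $1+\log3+\frac32\log5<5$. So by \eqref{eq:Lambda},
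\begin{equation}\label{eq:LamkL}
\Lambda(k)\le k+k\log(1+2d/k)\le k\log(3eDL^{3/2})\le kL .
\end{equation}
The second expression here increases in $k$ and is at least $h$ at $k=1$. Therefore $h\le b$. Since $k\le b/5$, we get $j(j+1)/h\le2hk^2\le2b^3/25$.

Next, $Q\le V_t+\sqrt{vL}\le vb$. This gives $i+2\le2\log(V_t+e^e)$, and so $\log(i+2)\le b$. It follows that
\[
\log(1/\alpha_{ij})\le\gamma+5\log b .
\]
Because $w\ge V_t^*+1$ and $Q/(eb)\le\rho\le1+Q/b$, we also have
\begin{equation}\label{eq:UQ}
U_t\le Q(1+1/b),\qquad U_t/\rho\le1+eb\le b^2 .
\end{equation}
Altogether $\ell_t\le b+6\log b$. For $b\ge6$ this gives $(1+1/b)\ell_t\le B$ and $2\ell_t+3/2\le2B$. Hence $W_t^{\rm mix}\le W_t^{\rm opt}$.

\paragraph{Size.}
This part uses only that $\gamma\ge1$. Write $A=V_t-V_t^*$, $R=\sqrt{vL}$, $F_L=F(V_t,V_t^*,L,\gamma)$ and $E=\sqrt v+\log D+\gamma$. Each of $L$, $\sqrt w$ and $\sqrt Q$ is $O(E)$.

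The number $k_*=\max\{1,\sqrt{A\gamma/(wL)}\}$ minimizes $(w+A/k)(kL+\gamma)$ over $k\ge1$, and $k_*\le k\le k_*+v/(wL)+1/h$. Also $L\le3\log D+5\le8h$. Therefore
\[
Qb\le(w+A/k_*)(k_*L+\gamma)+v+8w .
\]
By the first and then the second form in \eqref{eq:dual},
\[
\sqrt{2Qb}\le F(V_t+R,V_t^*+R,L,\gamma)+O(E)\le F_L+\sqrt{2R(L+\gamma)}+O(E).
\]
Since $w\ge R\ge\sqrt v$ and $AL\le R^2$, we also have $b\le\gamma+2L+\sqrt v+\sqrt{R\gamma}$.

Now $\sqrt{R(L+\gamma)}\le\eps R+O_\eps(E)$, and $R\le F_L+\sqrt L$ because $F_L\ge\sqrt{2V_tL}$. As $B\le(1+\eps)b+O_\eps(1)$, we conclude that
\[
\sqrt{2QB}+2B\le(1+O(\eps))F_L+O_\eps(E).
\]
Finally, $L\le(1+\eps)\log D+O_\eps(1)$. The second form in \eqref{eq:dual} and subadditivity of the square root then give $F_L\le(1+\eps)F(V_t,V_t^*,\log D,\gamma)+O_\eps(\sqrt v)$. Rescaling $\eps$ proves \eqref{eq:opt}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{pf:lower}

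\paragraph{Upper bound.}
Evaluate \eqref{eq:tune} with $(V,\eta V)$ in place of $(V_t,V_t^*)$ and with $\gamma=1+\log(1/\alpha)$. Take $\rho=e^i$ as in Appendix~\ref{pf:opt}. These values of $k$ and $\rho$ are deterministic, so Theorem~\ref{thm:mix} applies at level $\alpha$. Its radius is nondecreasing in $V_t$ and in $V_t^*$. By \eqref{eq:LamkL} and \eqref{eq:UQ}, $\mathcal R(V)\le\sqrt{2QB}+2B$. Now apply the size estimate of Appendix~\ref{pf:opt}. As $V\to\infty$ we have $D\to d\eta$, and the extra $1$ in $\gamma$ costs at most $\sqrt{2V}$.

\paragraph{Reduction to Gaussian sums.}
Consider $G=\sum_{j\le J}g_jA_j$, where the $g_j$ are independent standard normal variables and each symmetric matrix $A_j$ is a Borel function of $g_1,\dots,g_{j-1}$. Suppose that for every value of $(g_j)\in\R^J$,
\begin{equation}\label{eq:budget}
\sum_jA_j^2\preceq I,\qquad\max_{\|u\|=1}\sum_j\ip{u}{A_ju}^2\le\eta .
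\end{equation}
Suppose also that $\|G\|\ge y$ on an open subset of $\R^J$ of probability greater than $\alpha$. We claim that $\liminf_{V\to\infty}\mathcal R(V)/\sqrt V\ge y$.

Let $m=\lfloor4V\rfloor$, and replace each $g_j$ by $m^{-1/2}$ times a sum of $m$ independent signs. For each of these signs in turn, output the observation $(I\pm A_j)/2$. The conditional mean is always $I/2$. At time $t=Jm$ we have $S_t=\sqrt m\,G/2$, $V_t\le V$ and $V_t^*\le\eta V$. By the central limit theorem, the open set has probability greater than $\alpha$ for large $m$. A valid CS must then have $tW_t\ge y\sqrt m/2$ on some of these data sequences, which proves the claim.

We call the two sums in \eqref{eq:budget} the strong and weak budgets. A \emph{GOE} on a subspace with orthonormal basis $e_1,\dots,e_m$ is the matrix
\[
\frac1{\sqrt{m+1}}\Big(\sum_{i<j}g_{ij}(e_ie_j^\top+e_je_i^\top)+\sqrt2\sum_ig_{ii}e_ie_i^\top\Big).
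\]
Its strong budget is the projection $\Pi$ onto the subspace. Its weak budget at $u$ is $2\|\Pi u\|^4/(m+1)$.

A GOE on $\R^d$ divided by $\sqrt2$ satisfies \eqref{eq:budget}, since $\eta\ge1/d$. The squared norm of its first column is at least $\chi^2_d/(4d)$, which exceeds an absolute constant with probability greater than $1/2$. This gives the bound $c$.

For the other bound, let $L=\log(d\eta)$ and $\gamma=\log(1/\alpha)$, and let $a\in[0,L]$ attain the maximum in \eqref{eq:dual} for $F_0$. We build $G$ in two phases, one for each term of that maximum. All constants below depend only on $\eps$.

\paragraph{One round.}
Choose $z>0$ with $P(g>z)>2p$, where $p=e^{-(1+\eps)z^2/2}$. The standard semicircle law is symmetric with variance $1$. So for some $n$, a sum of $n$ independent semicircular variables exceeds $z\sqrt n$ with probability greater than $2p$.

For $1\le i\le q$, let $z_i$ be the $(i-1)/q$ quantile of the semicircle law minus $1/q$, where the $0$ quantile is $-2$. Call a tuple $(i_1,\dots,i_n)$ \emph{good} if $z_{i_1}+\dots+z_{i_n}>z\sqrt n$. By weak convergence, we can fix $q\ge2$ so that the fraction of good tuples is at least $2p$. That fraction is at most $1/2$, because the uniform law on the $z_i$ is stochastically smaller than the semicircle law.

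If $q$ divides $m$, split the eigenvectors of an $m$-dimensional GOE, in increasing order of eigenvalue, into $q$ equal groups. Call the GOE \emph{typical} if all eigenvalues in group $i$ exceed $z_i$, for every $i$. This is an open condition on its own Gaussian coordinates, whatever the basis.

A GOE fails to be typical with probability at most $C/m$. Indeed, the smallest eigenvalue in group $i$ converges in probability to $z_i+1/q$, by Wigner's theorem and convergence of the extreme eigenvalues \cite[Chapter 2]{AGZ}. It is $\sqrt{2/(m+1)}$-Lipschitz in the Gaussian coordinates, so its variance is at most $2/(m+1)$ by the Gaussian Poincar\'e inequality. Its mean therefore converges too, and Chebyshev's inequality applies.

A \emph{round} starts from a subspace of dimension $m\ge q^n$ and passes to a subspace of dimension $q^n\lfloor m/q^n\rfloor\ge m/2$. It adds a GOE on this subspace and splits it into the $q$ groups just described. It then adds a fresh GOE on each group, splits again, and continues for $n$ levels in all. This produces $q^n$ orthogonal cells indexed by tuples. The round returns the sum of the good cells, whose dimension is deterministic and lies between $pm$ and $m/2$.

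If all its GOEs are typical, the matrix added in the round dominates
\[
\sum_{i_1,\dots,i_n}(z_{i_1}+\dots+z_{i_n})\,\Pi_{i_1,\dots,i_n}
\]
in the Loewner order, where the $\Pi_{i_1,\dots,i_n}$ project onto the cells. Its quadratic form is then at least $z\sqrt n$ at every unit vector of the returned subspace. A round uses at most $q^n$ GOEs, each of dimension at least $m/(2q^n)$. Its strong budget is at most $nI$ and its weak budget is at most $4nq^n/m$.

\paragraph{First phase.}
Let $C_1$ be a large constant. Starting from $\R^d$, run
\[
s=\Big\lfloor\frac{(a-C_1)_+}{\log(1/p)}\Big\rfloor
\]
successive rounds. The final subspace $\mathcal E$ has dimension at least $de^{-a}\ge e^{L-a}$. If $s\ge1$, every round starts in dimension at least $de^{C_1-L}=e^{C_1}/\eta$. The dimensions at least halve in each round, so the failure probabilities are dominated by a geometric series with sum $O(e^{-C_1})$.

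Choose $C_1$ so that all GOEs are typical with probability at least $3/4$, and so that $4q^ne^{-C_1}\le\eps$. Multiply the resulting matrix by $\sqrt{(1-\eta)/(sn)}$, or take it to be zero if $s=0$. Its strong budget is then at most $(1-\eta)I$ and its weak budget is at most $\eps\eta$. When all GOEs are typical, its quadratic form at unit vectors of $\mathcal E$ is at least
\[
z\sqrt{(1-\eta)s}\ \ge\ \sqrt{\frac{2(1-\eta)a}{1+\eps}}-C .
\]

\paragraph{Second phase.}
Add $\sqrt{(1-\eps)\eta}\sum_ig_i'e_ie_i^\top$, where $(e_i)$ is an orthonormal basis of $\mathcal E$ and the $g_i'$ are fresh standard normal variables. The total $G$ now satisfies \eqref{eq:budget}.

Put $\tau=L-a+\gamma$. We claim that $\max_ig_i'>(1-\eps)\sqrt{2\tau}-C$ with probability greater than $4\alpha/3$. If $\tau$ exceeds a constant, then $P(g>(1-\eps)\sqrt{2\tau})\ge3e^{-\tau}$. Since $\dim\mathcal E\ge e^{L-a}$, the probability in question is at least $1-e^{-3\alpha}$, which exceeds $4\alpha/3$ for $\alpha\le1/2$. For smaller $\tau$, take $C$ so large that the threshold is below $-1$; the probability is then above $0.84>4\alpha/3$.

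The events of the two phases are open and depend on disjoint Gaussian coordinates. Both therefore occur with probability greater than $\alpha$. Testing $G$ on the maximizing $e_i$ then gives
\[
\|G\|\ge(1-\eps)^2\Big(\sqrt{2(1-\eta)a}+\sqrt{2\eta(L-a+\gamma)}\Big)-C=(1-\eps)^2F_0-C .
\]
Rescaling $\eps$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:free}}\label{pf:free}

It suffices to construct a $(1+r,r)$-potential on $\R^d$. Lemma~\ref{lem:nsm} with $n=1$ and the proof of Theorem~\ref{thm:mix} then give the result.

Let $\varphi(s)=e^s-1-s$ and $\varphi_+(s)=\varphi(\max\{s,0\})$. Define
\[
J(y,H)=y\big\{r+\tr\varphi_+(H-I\log y)\big\},\qquad \calZ(H)=\min_{y\ge1}J(y,H).
\]
For scalar $s$ we have
\[
y\,\varphi_+(s-\log y)=\sup_{\beta\ge0}\big\{\beta s+\beta-(\beta+y)\log(\beta+y)+y\log y\big\},
\]
and each expression in braces is convex in $(y,s)$. The trace of a convex function of $H$ is the maximum, over orthonormal bases, of the sum of its values at the diagonal entries. Hence $J$ is jointly convex. It is also continuously differentiable, with
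\[
\nabla_HJ=(e^H-yI)_+,\qquad \partial_yJ=r-\tr(H-I\log y)_+,\qquad y\,\partial_yJ=J-\tr\nabla_HJ .
\]
Let $y=y(H)$ be the minimizer, which is the least $y\ge1$ with $\partial_yJ\ge0$. Set $\Pi(H)=\nabla_HJ/\calZ(H)$, evaluated at this $y$. Then $\Pi(H)\succeq0$ and $\tr\Pi(H)\le1$.

Optimality of $y$ gives $(y'-y)\partial_yJ\ge0$ for every $y'\ge1$. By joint convexity,
\[
J(y',H')\ge J(y,H)+\tr[\nabla_HJ\,(H'-H)].
\]
Minimizing over $y'$ proves \eqref{eq:P1}.

For \eqref{eq:P2}, write $\Gamma=\log(I+G)$ and $\widetilde H=(H-I\log y)_+$. The function $\varphi_+$ is nondecreasing and at most $\varphi$. By monotonicity of its trace and then Golden--Thompson,
\[
\tr\varphi_+(H-I\log y+\Gamma)\le\tr\varphi(\widetilde H+\Gamma)\le\tr\varphi(\widetilde H)+\tr[(e^{\widetilde H}-I)G]+\tr(G-\Gamma).
\]
Add $r$ and multiply by $y$. Since $y(e^{\widetilde H}-I)=\nabla_HJ$, $y\le\calZ(H)/r$ and $\tr(G-\Gamma)\ge0$, this yields \eqref{eq:P2}.

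Finally, $\calZ(0)=r$. With $s=\lambda_{\max}(H)-\log y$,
\[
e^{-\lambda_{\max}(H)}\calZ(H)\ge e^{-s}\big(r+\varphi_+(s)\big)\ge1-e^{-r}\ge\frac r{1+r},
\]
because the second expression is minimized at $s=r$. This is \eqref{eq:P3} with $K=1+r$. \qed

\end{document}
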